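# Linking systems of difference sets beyond 2-groups and up to Turyn's bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct linking systems of difference sets of arbitrarily large size in groups that are not 2-groups. This answers a question of Davis, Martin and Polhill and of Jedwab, Li and Simon. We also generalize the difference matrix theorem of Jedwab, Li and Simon, and deduce that an abelian 2-group of rank at least 4 contains a linking system if and only if it contains a nontrivial difference set. The rank hypothesis is best possible. Two further constructions give larger systems than were known in infinite families of 2-groups.

## 1. Introduction

We identify a subset of a finite group $G$ with its sum in $\mathbb RG$, and write $*$ for the linear extension of $g\mapsto g^{-1}$. A (reduced) *linking system of size* $\ell\ge2$ is a set of nontrivial $(v,k,\lambda)$-difference sets $D_1,\dots,D_\ell$ in $G$ such that, for fixed integers $\mu,\nu$,
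$$D_iD_j^*=(\mu-\nu)D_{ij}+\nu G\qquad(i\ne j),$$
where each $D_{ij}$ is again a $(v,k,\lambda)$-difference set. A difference set is *Hadamard* if its parameters are $(4N^2,2N^2-N,N^2-N)$ with $N\ge1$.

By Turyn [13] and Kraemer [11], an abelian group of order $2^{2d+2}$ contains a Hadamard difference set if and only if its exponent is at most $2^{d+2}$.

### Previous results

Kerdock sets give size $2^{2d+1}-1$ in $\mathbb Z_2^{2d+2}$ (Cameron–Seidel and Bey–Kyureghyan; see [9, §3]). Davis, Martin and Polhill [5] obtained size $2^{\min b_i}-1$ in $\prod\mathbb Z_{2^{a_i}}^{2b_i}$, size $2^b-1$ in $\mathbb Z_4^b$, and the smaller of these sizes in the product.

The main theorem of Jedwab, Li and Simon [9, Theorem 5.6] concerns a group $G$ of order $2^{2d+2}$ with a central subgroup $E\cong\mathbb Z_2^{d+1}$. It turns a $(G/E,m,1)$-difference matrix into a linking system of size $m-1$. For abelian $G$ of exponent $2^e$ and **rank at least $d+1$**, it gives

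- size $3$ if $e\le d+1$ [9, Corollary 5.8];
- size $2^{\lfloor (d+1)/(e-1)\rfloor}-1$ if $2\le e\le(d+3)/2$ [9, Corollary 5.9].

Van Greevenbroek and Jedwab [8] raised $3$ to $7$ for some of these groups. Di and He [6] gave examples in Suzuki 2-groups.

To my knowledge, no abelian example of exponent $2^{d+2}$ was known, and no example outside 2-groups. The latter problem is posed in [5] and [9], and is recorded as open in [6]. Kodalen [10] constructed linked symmetric *designs* whose order is not a power of 2, but not linked difference sets.

### New results

**Theorem A.** Let $G$ have order $n^2$. Suppose it has $\ell+1\ge3$ subgroups of order $n$ that pairwise intersect trivially and each contain a Hadamard difference set. Then $G$ contains a linking system of size $\ell$. In particular:

1. If $H$ is any group with a Hadamard difference set, then $H\times H$ contains a linking system of size 2.
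2. Let $H=\mathbb Z_2^{2a}\times\mathbb Z_3^{2b}\times\prod_j\mathbb Z_{p_j}^{4c_j}$, where $a\ge1$, $b,c_j\ge0$, and the $p_j>3$ are distinct primes. Let $q$ be the least order of a nontrivial Sylow subgroup of $H$. Then $H\times H$ contains a linking system of size $q$.

For example, $\mathbb Z_6^4$ contains four linked $(1296,630,306)$-difference sets.

**Theorem B.** An abelian group of order $2^{2d+2}$ and rank at least 4 contains a linking system if and only if its exponent is at most $2^{d+2}$. It then contains one of size 3. The statement fails in rank 3: the group $\mathbb Z_{16}\times\mathbb Z_2^2$ contains no linking system.

This replaces the rank bound $d+1$ of [9] by the best possible constant, and the exponent bound by the best possible one. It decides existence for all but $O(d^2)$ of the abelian groups of order $2^{2d+2}$. Ranks 2 and 3 remain open in general.

**Theorem C.** Every abelian group of order $2^{2d+2}$ and exponent $2^e$, with $e\le(d+1)/2$, contains a linking system of size $2^{\lfloor(d+1)/e\rfloor}-1$.

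There is no rank hypothesis here. In $\mathbb Z_8^4\times\mathbb Z_4^{2b}$ with $b\ge2$, where [9] does not apply and [5] gives size 3, we get size $2^{2+\lfloor2b/3\rfloor}-1$.

**Theorem D.** Let $H$ be any group of order $2^k>1$, and let $t\ge3$ be odd. Then $H\times\mathbb Z_2^{kt}$ contains a linking system of size $2^t-1$.

For $H=\mathbb Z_{2^e}$ this size is $\frac12v^{1/e}-1$, whereas [9, Corollary 5.9] gives less than $v^{1/(2e-2)}$. So the power of $v$ improves for every $e\ge3$.

No proof below relies on a computer.

## 2. Unbiased units and the proof of Theorem A

We use a group ring form of the known connection between linked designs and real mutually unbiased bases (see [10]). An *$m$-system* in $G$ is a list $u_0,\dots,u_{m-1}\in\mathbb RG$ such that $u_iu_i^*=1$ and, for $i\ne j$, every coefficient of $u_iu_j^*$ is $\pm|G|^{-1/2}$. Since $\mathbb RG$ is finite-dimensional, $u_i^*u_i=1$ as well.

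**Lemma 1.** If $|G|=4N^2$ with $N\ge2$, an $m$-system with $m\ge3$ yields a linking system of size $m-1$.

*Proof.* Each $u_i$ has coefficient sum $\pm1$. After changing signs we may assume it is $1$. For $i\ne j$ define $D_{ij}\subseteq G$ by
$$2Nu_iu_j^*=G-2D_{ij}.$$
Then $|D_{ij}|=2N^2-N$. Expanding $(G-2D_{ij})(G-2D_{ij})^*=4N^2$ gives $D_{ij}D_{ij}^*=N^2+(N^2-N)G$, so $D_{ij}$ is a Hadamard difference set.

Put $D_i=D_{i0}$ for $i\ge1$. For distinct $i,j\ge1$ we have $(G-2D_i)(G-2D_j)^*=2N(G-2D_{ij})$, that is,
$$D_iD_j^*=-ND_{ij}+\left(N^2-\tfrac N2\right)G.$$
The constant $N^2-N/2$ is an integer because it is a coefficient of the left side. ∎

**Proof of Theorem A.** Let $H_0,\dots,H_\ell$ be the subgroups, with Hadamard difference sets $B_i\subseteq H_i$. Put
$$u_i=(H_i-2B_i)/\sqrt n .$$
The difference set equation gives $u_iu_i^*=1$. For $i\ne j$, every element of $G$ is uniquely $xy^{-1}$ with $x\in H_i$ and $y\in H_j$. Hence every coefficient of $u_iu_j^*$ is $\pm1/n$, and Lemma 1 applies.

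For (1), use the two factors of $H\times H$ and the diagonal.

For (2), the group $H$ contains a Hadamard difference set by work of Menon, Turyn, Xia, Chen and others [2, Theorem VI.12.15]. Regard $H$ as the additive group of a product of finite fields, one for each Sylow subgroup. Choose $r_1,\dots,r_q$ in this ring with all differences invertible. Use the subgroups $\{(x,r_ix):x\in H\}$ and $0\times H$. ∎

This argument is a group-invariant version of the net construction of Wocjan and Beth [14], which also underlies [10]. Each individual $D_{ij}$ is a product difference set of the kind in [7].

## 3. A generalization of the difference matrix theorem

A *cell* of $G$ is a pair $(M,\epsilon)$, where $M$ is a normal subgroup and $\epsilon:M\to\{\pm1\}$ is a homomorphism invariant under conjugation by $G$. It defines a central idempotent
$$\pi(M,\epsilon)=\frac1{|M|}\sum_{x\in M}\epsilon(x)x=\pi(M,\epsilon)^*.$$

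**Theorem 2.** Let $|G|=n^2$. Let $(M_\omega,\epsilon_\omega)$, $\omega\in\Omega$, be cells with $|M_\omega|=n$ whose idempotents $\pi_\omega$ sum to $1$. Let $g_{i\omega}\in G$ for $0\le i<m$. Suppose that for all $i\ne j$ the cosets $g_{i\omega}g_{j\omega}^{-1}M_\omega$, $\omega\in\Omega$, partition $G$. Then $G$ has an $m$-system.

*Proof.* Each $\pi_\omega$ acts as $0$ or $1$ in each irreducible representation. As they sum to $1$, they are pairwise orthogonal. Put $u_i=\sum_\omega g_{i\omega}\pi_\omega$. Then
$$u_iu_j^*=\sum_\omega g_{i\omega}g_{j\omega}^{-1}\pi_\omega .$$
This equals $1$ if $i=j$, and otherwise has all coefficients $\pm1/n$. ∎

The main theorem of [9] is the case in which every $M_\omega$ is the same central elementary abelian subgroup. Letting the subgroup vary is in the spirit of the constructions of single difference sets in [1, 4, 11]. The new task is to satisfy all the partition conditions at once.

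For the rest of this section and in Section 4, $G$ is an additively written abelian 2-group. The group $\prod_{i=1}^r\mathbb Z_{2^{b_i}}$ has *type* $(b_1,\dots,b_r)$, and the $b_i$ are its *parts*.

A cell $(M,\epsilon)$ *splits over* $M'\ge M$ if $2M'\subseteq\ker\epsilon$. In that case $M'/\ker\epsilon$ is elementary abelian. So $\epsilon$ has $[M':M]$ extensions $M'\to\{\pm1\}$, and their idempotents sum to $\pi(M,\epsilon)$. A *triple* $(K,M,\epsilon)$ is a cell together with a subgroup $K\ge M$.

**Lemma 3.** Let $(K,M,\epsilon)$ be a triple, where $K/M$ has type $b_1\ge\dots\ge b_r\ge1$. We can mark at most one index, and none if $\epsilon$ is trivial, so that the following holds.

Let $I,J\subseteq\{1,\dots,r\}$, where $I$ contains no marked index and $b_i\ge2$ for $i\in I\cap J$. Then there are subgroups $M\le M'\le K'\le K$ such that:

- $[M':M]=2^{|I|}$, and the cell splits over $M'$;
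- $K/K'\cong\mathbb Z_2^{|J|}$;
- the type of $K'/M'$ is obtained by subtracting 1 from the parts indexed by $I$, and then 1 from those indexed by $J$.

*Proof.* Lift a basis of $K/M$ to $y_1,\dots,y_r\in K$. Mark the least $i_0$ with $\epsilon(2^{b_{i_0}}y_{i_0})=-1$, if there is one. For every other $i$ with $\epsilon(2^{b_i}y_i)=-1$, replace $y_i$ by $y_i+2^{b_{i_0}-b_i}y_{i_0}$. We still have a basis modulo $M$, and now $\epsilon(2^{b_i}y_i)=1$ for all unmarked $i$. Take
$$M'=M+\langle2^{b_i-1}y_i:i\in I\rangle,\qquad K'=M+\langle2y_j\ (j\in J),\ y_j\ (j\notin J)\rangle.\quad∎$$

**Proof of Theorem C.** The argument is modelled on Buratti's composition of difference matrices [3]. Fix $t\ge2$. We prove the following claim by induction on $k$.

> Let $(K,M,\epsilon)$ be a triple with $|K/M|=4^s$, $\exp(K/M)\le2^k$ and $s\ge kt$. Then $\pi(M,\epsilon)=\sum_\omega\pi(M_\omega,\epsilon_\omega)$ for cells with $M\le M_\omega\le K$ and $[M_\omega:M]=2^s$. Moreover there are $g_{i\omega}\in K$, $0\le i<2^t$, such that the cosets $g_{i\omega}-g_{j\omega}+M_\omega$ partition $K$ whenever $i\ne j$.

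For $k=0$ we have $K=M$, and the claim is trivial. Let $k\ge1$. Suppose $K/M$ has rank $r$, with $r_0$ parts equal to $k$. Then $kr_0\le2s\le kr$, and so $r\ge2t$. Put $\tau=\max(t,\lceil r_0/2\rceil)$.

We have $s-\tau\ge(k-1)t$. This is clear if $\tau=t$. If $k=1$, then $\tau=s$. In the remaining case,
$$s-\tau\ge k(\tau-\tfrac12)-\tau\ge(k-1)(t+1)-\tfrac k2\ge(k-1)t .$$

Next we choose $I$ and $J$, both of size $\tau$. If $2\tau\le r$, partition $\{1,\dots,2\tau\}$ into $I$ and $J$, keeping any marked index out of $I$. Otherwise $r=r_0=2\tau-1$, and $kr=2s$ forces $k\ge2$. There are then at least $2\tau-2\ge\tau$ unmarked indices. Choose $I$ among them, and let $J$ contain the complement of $I$.

In both cases Lemma 3 gives $K'/M'$ of order $4^{s-\tau}$ and exponent at most $2^{k-1}$. Identify $K/K'$ with the field $F$ of order $2^\tau$. Label the extensions of $\epsilon$ to $M'$ as $\epsilon_x$, $x\in F$, and choose distinct $\theta_i\in F$ for $0\le i<2^t$.

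Apply the induction hypothesis to each $(K',M',\epsilon_x)$, and add a fixed representative of $\theta_ix$ to the resulting elements $g_{i\omega}$. For $i\ne j$, the cosets belonging to $x$ now partition the $K'$-coset $(\theta_i-\theta_j)x$. As $x$ varies, these partition $K$. This proves the claim.

Now take $K=G$, $M=0$, $k=e$ and $t=\lfloor(d+1)/e\rfloor$, and apply Theorem 2 and Lemma 1. ∎

## 4. Theorem B: existence

The preceding induction uses noncyclic quotients $K/K'$. Near Turyn's bound we instead use quotients of order 2, which have no three-row difference matrix of index 1. We get around this by shifting binary digits along a whole chain of subgroups.

Call a triple $(K,M,\epsilon)$ *admissible of height $k$* if $|K/M|=4^{k+1}$ and either

- $k=0$ and the cell splits over $K$; or
- $k\ge1$ and $K/M$ has rank at least 4 and exponent at most $2^k$.

**Lemma 4.** Let $(K,M,\epsilon)$ be admissible of height $k\ge1$. There are $M<M'\le K'<K$ with $[M':M]=[K:K']=2$ such that the cell splits over $M'$ and both resulting triples $(K',M',\epsilon')$ are admissible of height $k-1$.

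*Proof.* If $k=1$, then $K/M\cong\mathbb Z_2^4$. Choose $K'/M$ of index 2 in $K/M$ and contained in the kernel of the homomorphism $y+M\mapsto\epsilon(2y)$. Then $2K'\subseteq\ker\epsilon$, so any $M'\le K'$ with $[M':M]=2$ works.

If $k\ge2$, apply Lemma 3 with $\{I,J\}=\{\{1\},\{2\}\}$. This subtracts 1 from each of the two largest parts. We have $b_3\le k-1$, since otherwise the parts would sum to at least $3k+1>2k+2$. So the new exponent is at most $2^{k-1}$.

If $b_2\ge2$, the rank is unchanged. If $b_2=1<b_1$, the new rank is $2k+2-b_1\ge4$. If $b_1=1$, it is $2k\ge4$. ∎

**Lemma 5 (digit shifting).** Let $(K,M,\epsilon)$ be admissible of height $k$, let $K<L\le G$ with $[L:K]=2$, and let $a,b,c,\alpha,\beta\in G$. Then $\pi(M,\epsilon)=\sum_\omega\pi(M_\omega,\epsilon_\omega)$ for cells with $|M_\omega|=2^{k+2}|M|$. Moreover there are $g_{0\omega},\dots,g_{3\omega}\in G$ for which the multiset union of the cosets $g_{i\omega}-g_{j\omega}+M_\omega$ is as follows.

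| $(i,j)$ | union |
|---|---|
| $(1,0)$ | $a+\{0,\alpha\}+L$ |
| $(3,2)$ | $c-b+\{0,\alpha\}+L$ |
| $(2,0)$ | $b+\{0,\beta\}+L$ |
| $(3,1)$ | $c-a+\{0,\beta\}+L$ |
| $(3,0)$ | $c+\{0,\alpha\}+\{0,\beta\}+K$ |
| $(1,2)$ | $a-b+\{0,\alpha\}+\{0,-\beta\}+K$ |

*Proof.* Apply Lemma 4 repeatedly, letting $x_j\in\{0,1\}$ select the extension at step $j$. Each word $x=(x_1,\dots,x_k)$ gives a chain
$$L=K_0>K=K_1>K_2>\dots>K_{k+1}$$
with all indices 2, in which $K_{j+1}$ depends only on $x_1,\dots,x_{j-1}$. For $0\le j\le k$ choose $\gamma_j\in K_j\setminus K_{j+1}$, also depending only on $x_1,\dots,x_{j-1}$.

The last triple has height 0, so its cell splits over $K_{k+1}$ into four cells. Label them $\omega=(x,p,q)$ with $p,q\in\{0,1\}$. Thus $M_\omega=K_{k+1}$, which has order $2^{k+2}|M|$, and the idempotents sum to $\pi(M,\epsilon)$.

Let $x_{k+1}\in\{0,1\}$ be $p+q$ reduced modulo 2, and put
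$$S=\sum_{j=1}^kx_j\gamma_j,\qquad T=\sum_{j=0}^kx_{j+1}\gamma_j .$$
We need two facts. Each holds for either fixed choice of sign.

*(i) As $(x_1,\dots,x_k)$ varies, the cosets $\pm S+K_{k+1}$ partition $K$.*

Suppose two words first differ at position $j$. They share $K_0,\dots,K_{j+1}$ and $\gamma_0,\dots,\gamma_j$. Their later $\gamma$'s and their final subgroups lie in $K_{j+1}$. Their values of $S$ therefore differ by $\pm\gamma_j$ modulo $K_{j+1}$, so the two cosets are disjoint. There are $2^k$ cosets, each contained in $K$ and of size $|K|/2^k$.

*(ii) Fix $\eta\in\{0,1\}$. As $(x_1,\dots,x_{k+1})$ varies, the cosets $\pm T+\eta S+K_{k+1}$ partition $L$.*

Suppose two words first differ at position $j\le k+1$. They share $K_j$, which contains both final subgroups. Modulo $K_j$ their values of $S$ agree, while their values of $T$ differ by $\pm\gamma_{j-1}\notin K_j$. So the cosets are disjoint, and we conclude by counting as before.

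Now set
$$g_{0\omega}=0,\quad g_{1\omega}=a+p\alpha+T,\quad g_{2\omega}=b+q\beta+T+S,\quad g_{3\omega}=c+p\alpha+q\beta+S .$$
The other three differences in the table are
$$\begin{aligned}g_{3\omega}-g_{2\omega}&=c-b+p\alpha-T,\\ g_{3\omega}-g_{1\omega}&=c-a+q\beta-T+S,\\ g_{1\omega}-g_{2\omega}&=a-b+p\alpha-q\beta-S.\end{aligned}$$
For the first two rows of the table, fix $p$. Then $q\mapsto x_{k+1}$ is a bijection, and (ii) applies. For the next two rows, fix $q$ and use (ii). For the last two, fix $p$ and $q$ and use (i). ∎

We call one application of Lemma 5 a *block*.

The exponent condition in Theorem B is necessary by Turyn's bound. For sufficiency put $h=d+1$, and let $G$ have type $\lambda_1\ge\dots\ge\lambda_r\ge1$, with $r\ge4$, $\sum\lambda_i=2h$ and $\lambda_1\le h+1$. We verify the hypotheses of Theorem 2 with $m=4$. It suffices to check the six ordered pairs in Lemma 5, since the others follow by negation.

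### Case 1: $\lambda_1\le h$

If $r\ge h$, the result is [9, Corollary 5.8]. So assume $4\le r\le h-1$. Then $h\ge5$, and $\sum\lambda_i=2h$ gives
$$\lambda_1\ge3,\qquad2\le\lambda_2\le h-1,\qquad\lambda_3\le(2h-1)/3\le h-2 .$$

Let $w$ and $f$ generate the first two cyclic factors. Let $K$ be generated by $4w$, $2f$ and the remaining factors, and let $L=K+\langle2w\rangle$. Then $G/K\cong\mathbb Z_4\times\mathbb Z_2$ and $G/L\cong\mathbb Z_2^2$.

The type of $K$ has $r$ positive parts, each at most $h-2$, with sum $2h-3$. Since $r\ge4$, at most one part equals $h-2$. The largest part is at least 2. Let $M$ be the subgroup of order 2 in a largest cyclic factor of $K$. Then $(K,M,\epsilon)$ is admissible of height $h-3$ for both characters $\epsilon$ of $M$.

Use one block for each character. In both take $\alpha=w$ and $\beta=f$, and take respectively
$$(a,b,c)=(0,0,0),\qquad(a,b,c)=(3w+f,\ w,\ 2w+f).$$
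The resulting cells have $|M_\omega|=2^h$, and their idempotents sum to 1. In the second block,
$$a\equiv c-b\equiv w+f,\quad b\equiv c-a\equiv w\pmod L,\qquad c=a-b=2w+f .$$
So in each row of the table of Lemma 5, the two blocks cover complementary halves of $G$, each exactly once. Theorem 2 applies.

### Case 2: $\lambda_1=h+1$

Write $G=\langle w\rangle\oplus B$, where $w$ has order $2^{h+1}$. Then $|B|=2^{h-1}$ and $B$ has rank at least 3, so $h\ge4$.

Let $f$ generate a largest cyclic factor of $B$, and let $f_0$ be the involution in $\langle f\rangle$. Let $B_0$ be the index 2 subgroup of $B$ obtained by replacing the generator $f$ by $2f$. Put $z=2^hw$ and
$$K=\langle16w\rangle\oplus B,\quad L=\langle8w\rangle\oplus B,\quad K^\circ=\langle16w\rangle\oplus B_0,\quad L^\circ=\langle8w\rangle\oplus B_0 .$$
With $M=\langle z,f_0\rangle$ we have
$$K/M\cong K^\circ/\langle z\rangle\cong\mathbb Z_{2^{h-4}}\times B_0 .$$

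If $h\ge5$, then $B_0$ has order $2^{h-2}$ and rank at least 3, so its exponent is at most $2^{h-4}$. If $h=4$, then $K$ is elementary abelian. In either case the two triples $(K,M,\epsilon)$ with $\epsilon(z)=-1$ are admissible of height $h-4$. Use them, with $L$, for blocks 1 and 2.

**Suppose $h\ge5$.** Apply Lemma 3 to $(K^\circ,\langle z\rangle,1)$ with $I=\{1,2\}$ and $J=\emptyset$. This gives four triples $(K^\circ,M^\circ,\epsilon)$ with $|M^\circ|=8$ and $\epsilon(z)=1$. They are admissible of height $h-5$. For $h\ge6$ this is the computation with parts in Lemma 4. For $h=5$ it holds because $2K^\circ\subseteq\langle z\rangle$. Use them, with $L^\circ$, for blocks 3–6.

All resulting cells have $|M_\omega|=2^h$, and their idempotents sum to 1. Write $s$ for $sw$ and $s'$ for $sw+f$. Choose the following parameters. The last three columns are computed in $G/K^\circ\cong\mathbb Z_{16}\times\mathbb Z_2$.

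| block | $\alpha$ | $\beta$ | $a$ | $b$ | $c$ | $c-b$ | $c-a$ | $a-b$ |
|---|---|---|---|---|---|---|---|---|
| 1 | 2 | 4 | 0 | 0 | 0 | 0 | 0 | 0 |
| 2 | 2 | 4 | 5 | 13 | 8 | 11 | 3 | 8 |
| 3 | 0′ | 4 | 1 | 14 | 15 | 1 | 14 | 3 |
| 4 | 0′ | 4 | 3 | 2′ | 1′ | 15 | 14′ | 1′ |
| 5 | 0′ | 4 | 4 | 11 | 9 | 14 | 5 | 9 |
| 6 | 0′ | 4 | 6 | 11′ | 7′ | 12 | 1′ | 11′ |

By Lemma 5, blocks 1–6 cover the following classes, in order. The $w$-coordinate is taken to the stated modulus, and the $f$-coordinate modulo 2. A number $s$ inside braces stands for both $s$ and $s'$.

| pair | modulus | classes covered |
|---|---|---|
| $(1,0)$ | 8 | {0,2}, {5,7}, {1}, {3}, {4}, {6} |
| $(3,2)$ | 8 | {0,2}, {3,5}, {1}, {7}, {6}, {4} |
| $(2,0)$ | 4 | {0}, {1}, 2, 2′, 3, 3′ |
| $(3,1)$ | 4 | {0}, {3}, 2, 2′, 1, 1′ |
| $(3,0)$ | 16 | {0,2,4,6}, {8,10,12,14}, {15,3}, {1,5}, {9,13}, {7,11} |
| $(1,2)$ | 16 | {0,2,12,14}, {4,6,8,10}, {3,15}, {1,13}, {9,5}, {11,7} |

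Each row covers $G$ exactly once, so Theorem 2 applies.

**Suppose $h=4$**, so that $G=\mathbb Z_{32}\times\mathbb Z_2^3$. Keep blocks 1 and 2. The cell $(\langle z\rangle,1)$ splits over $L^\circ$, which has order 16, into eight cells. For these take $g_0=0$, and take $g_1,g_2,g_3$ from the eight columns below. The entries lie in $G/L^\circ\cong\mathbb Z_8\times\mathbb Z_2$.
$$\begin{array}{c|cccccccc}
g_1&1&1'&3'&3&4'&4&6&6'\\
g_2&6&2&2'&6'&3&7&3'&7'\\
g_3&7&3'&1&5'&1'&5&7'&3\\\hline
g_3-g_2&1&1'&7'&7&6'&6&4&4'\\
g_3-g_1&6&2&6'&2'&5&1&1'&5'\\
g_1-g_2&3&7'&1&5'&1'&5&3'&7
\end{array}$$
Each row lists, once each, the cosets left uncovered by blocks 1 and 2 for that pair. So Theorem 2 applies again.

By Lemma 1, $G$ contains a linking system of size 3 in all cases. ∎

## 5. Theorem B: the group $\mathbb Z_{16}\times\mathbb Z_2^2$

Write $G=\langle x\rangle\times B$ multiplicatively, with $x$ of order 16 and $B\cong\mathbb Z_2^2$. Call $u\in\mathbb QG$ *flat* if $uu^*=1$ and all its coefficients are $\pm1/8$.

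Suppose $G$ has a linking system. After complementing if necessary, its parameters are $(64,28,12)$, with $\mu=10$ and $\nu=14$ [9, Theorem 1.2 and Lemma 2.2]. Put $u_i=(G-2D_i)/8$. Then $u_1^*$, $u_2$ and $u_1u_2^*$ are three flat elements with product 1. We show that this is impossible.

**Invariants.** Let $u$ be flat. Applying a character $\psi$ of $B$ gives $u_\psi=\sum_{s\in\mathbb Z_{16}}u_\psi(s)x^s$. For fixed $s$, the four numbers $u_\psi(s)$ are the Fourier transform of a $\pm1/8$-valued function on $B$. So either one is $\pm1/2$ and the others vanish, or all are $\pm1/4$ and their product is negative.

Let $\zeta$ be a primitive 16th root of unity, and let $u_\psi[\xi]$ be the value at $x=\xi$, where $\xi^{16}=1$. This value lies in $\mathbb Z[\xi,\frac12]$, and all its conjugates have modulus 1. Only one prime of $\mathbb Q(\xi)$ lies over 2, so the value is an algebraic integer, and hence a root of unity.

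We may therefore define $\sigma_\psi=u_\psi[1]=\pm1$, and $a_\psi\in\mathbb Z_{16}$, $p_\psi\in\mathbb Z_8$, $r_\psi\in\mathbb Z_4$, by
$$u_\psi[\zeta]=\zeta^{a_\psi},\qquad u_\psi[\zeta^2]=\sigma_\psi\zeta^{2p_\psi},\qquad u_\psi[\zeta^4]=\sigma_\psi\zeta^{4r_\psi}.$$
Put
$$\delta_\psi=p_\psi-r_\psi\in\mathbb Z_4,\qquad\Delta=\sum_\psi(a_\psi+p_\psi)\in\mathbb Z_8 .$$
Each of $a_\psi$, $\delta_\psi$ and $\Delta$ sums to zero over three flat elements with product 1.

**Three kinds of flat element.** Since $1,\zeta,\dots,\zeta^7$ are linearly independent over $\mathbb Q$, the difference $u_\psi(s)-u_\psi(s+8)$ is 1 at $s=a_\psi$ and vanishes for $s\not\equiv a_\psi\pmod8$. Thus $u_\psi(a_\psi)=\frac12=-u_\psi(a_\psi+8)$, and the other three $u_{\psi'}$ vanish at these two positions. In particular the four $a_\psi$ are distinct modulo 8. Let $A\subset\mathbb Z_8$ be the set of their residues.

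The function $U_\psi(s)=u_\psi(s)+u_\psi(s+8)$ on $\mathbb Z_8$ vanishes on $A$ and equals $2u_\psi(s)$ elsewhere. It has norm 1, since $uu^*=1$. Consider the $4\times4$ matrix $(U_\psi(s))$, with columns indexed by $s\notin A$. If one entry is $\pm\frac12$, so is its whole column, and then no entry is $\pm1$. So either the matrix is a signed permutation matrix, or all its entries are $\pm\frac12$ and each column has negative product.

In the second case, the values at $\zeta^2$, $1$ and $\zeta^4$ show that $U_\psi$ takes the values $\frac{\sigma_\psi}2(1,-1,1,1)$ at $(p_\psi,p_\psi+4,r_\psi,r_\psi+4)$. This leaves three kinds.

- **Kind 0: a signed permutation matrix.** Row $\psi$ is supported at $p_\psi$. So every $\delta_\psi=0$, and $\Delta=0+1+\dots+7=4$.
- **Kind 2: $A$ is a coset of $2\mathbb Z_8$**, and the entries are $\pm\frac12$. Then every $\delta_\psi=2$.
- **Kind 1: the complement of $A$ is $s+\{0,1,4,5\}$**, and the entries are $\pm\frac12$. Then every $\delta_\psi=\pm1$. If $m$ of them equal 1, then $\Delta=m+2$.

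To see the last formula, note that $U_\psi(s)U_\psi(s+1)<0$ exactly when $p_\psi\in\{s+4,s+5\}$. Both columns have negative product, so this happens an even number of times. Hence $\sum p_\psi\equiv4s+m\pmod8$, while $\sum a_\psi\equiv4s+18$.

**The contradiction.** Since each $\delta_\psi$ sums to zero, the kinds of our three elements are, up to order, one of the following.

- $(0,0,0)$. The values of $\Delta$ sum to $12\not\equiv0\pmod8$.
- $(0,1,1)$. The two values of $m$ sum to 4, so the values of $\Delta$ again sum to 12.
- $(0,2,2)$. Two of the sets $A$ are cosets of $2\mathbb Z_8$, and hence so is the third. Write them as $t_i+2\mathbb Z_8$, where $t_1+t_2+t_3$ is even. All twelve $a_\psi$ then sum to $4(t_1+t_2+t_3)+36\not\equiv0\pmod8$.
- $(2,1,1)$. Write $a_\psi,a'_\psi,a''_\psi$ for the respective residues modulo 8. Then $a'_\psi+a''_\psi=-a_\psi$ has constant parity. For the two $\psi$ with $a'_\psi$ even, the values $a'_\psi$ differ by 4. The values $a''_\psi$ have equal parity, so they also differ by 4. The two values $a_\psi$ therefore coincide.

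Each case is impossible. This completes the proof of Theorem B. ∎

## 6. Proof of Theorem D

Let $V=\mathbb F_2^t$.

**Lemma 6.** If $G_0$ has a $2^t$-system and has index 2 in $G_1$, then $G_1\times V$ has a $2^t$-system.

*Proof.* Since $t$ is odd, there is a Kerdock set: $2^t$ quadratic forms $Q_i$ on $V\times\mathbb F_2$ such that, for $i\ne j$, every Walsh coefficient of $Q_i+Q_j$ is $\pm2^{(t+1)/2}$ [12, Chapter 15]. Adding linear functions preserves this property. So we may write $Q_i(x,s)=q_i(x)+s\,l_i(x)$ with $l_i$ linear.

Fix $i\ne j$. For $\sigma,\tau\in\{0,1\}$ and $y\in V$, put
$$W_{\sigma\tau}(y)=\sum_{x:\ l_i(x)=\sigma,\ l_j(x)=\tau}(-1)^{q_i(x)+q_j(x)+x\cdot y}.$$
The Walsh condition says that
$$|W_{00}+W_{11}|=|W_{01}+W_{10}|=2^{(t-1)/2}.$$
Replacing the functional $x\cdot y$ by $x\cdot y+l_i(x)$ gives the same equalities with minus signs. Hence, for each $y$, exactly one member of each pair $\{W_{00},W_{11}\}$ and $\{W_{01},W_{10}\}$ is nonzero, and it equals $\pm2^{(t-1)/2}$.

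Let $(u_i)$ be the system in $G_0$, and choose $g\in G_1\setminus G_0$. Let $\pi_x\in\mathbb RV$ be the idempotent of the character $y\mapsto(-1)^{x\cdot y}$. Reading $l_i(x)$ as 0 or 1, define
$$\tilde u_i=\sum_{x\in V}(-1)^{q_i(x)}g^{l_i(x)}u_i\,\pi_x .$$
Then $\tilde u_i\tilde u_i^*=1$. With $X=u_iu_j^*$, the coefficient of $y\in V$ in $\tilde u_i\tilde u_j^*$ is
$$2^{-t}\sum_{\sigma,\tau}W_{\sigma\tau}(y)\,g^\sigma Xg^{-\tau}\in\mathbb RG_1 .$$
Exactly two terms survive. One has support $G_0$, and the other has support $G_1\setminus G_0$. So every coefficient of $\tilde u_i\tilde u_j^*$ is $\pm(2^{t+1}|G_0|)^{-1/2}$, as required. ∎

The trivial group has the $2^t$-system $u_i=1$. Choose a chain $1=H_0<H_1<\dots<H_k=H$ with all indices 2. Apply Lemma 6 successively to $H_j\times V^j<H_{j+1}\times V^j$. This gives a $2^t$-system in $H\times V^k$, and Lemma 1 proves Theorem D. ∎
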